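\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zl}{\mathbb Z_\ell}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\HH}{\mathrm H}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rec}{rec}

\begin{document}

\title[Tate's class via Brauer groups]{Tate's canonical class and abstract $\ell$--adic $1$--motives via Brauer groups}
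\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Iwasawa theory; Tate sequences; Brauer groups.}
\subjclass[2010]{11R23, 11R34, 11R37}

\begin{abstract}
Greither and Popescu proved that, for a Galois CM extension of a totally real number field, the $\ell$--adic realization of their abstract $1$--motive yields the minus part of an $\ell$--adic Tate sequence. Their proof passes through \'etale cohomology, Artin--Verdier duality and a comparison theorem of Burns and Flach. We give a short proof from Tate's original definition, using Hilbert~90, classical class field theory and one calculation with a $1$--cochain. The proof also makes the maps in the sequence explicit, and shows that they determine the isomorphism in the derived category uniquely.
\end{abstract}

\maketitle

\section{Setup and preparation}\label{setup}

Throughout, $k$ is a totally real number field, $K$ is a CM field which is Galois over $k$ with group $G$, and $\ell$ is an odd prime. The cyclotomic $\Zl$--extensions of $k$ and $K$ are $k_\infty$ and $\cK$. Complex conjugation $j$ is central in $\cG:=\Gal(\cK/k)$. We are given disjoint, finite, $G$--stable sets $S$ and $T$ of places of $K$. The set $S$ contains the archimedean places, the $\ell$--adic places and the places ramified in $K/k$. The set $T$ contains primes of at least two residue characteristics. The same letters denote the places above or below these in other fields. As in \cite{GP2,GP3}, \emph{the Iwasawa $\mu$--invariant of $\cK/K$ is assumed to vanish}.

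Until Section \ref{technical} we suppose that $K\cap k_\infty=k$, so that $\cG=G\times\Gamma$ with $\Gamma:=\Gal(k_\infty/k)$. We fix a topological generator $\gamma$ of $\Gamma$.

For an abelian group $A$ with an action of $j$ we put
\[
A^-:=\tfrac{1-j}{2}\,(A\otimes_\Z\Zl),
\]
written additively. This functor is exact and commutes with cohomology of discrete modules. Let $U_S$ be the group of $S$--units of $K$, let $U_{S,T}$ consist of those which are $1$ modulo every prime in $T$, and let $X_S$ be the kernel of the augmentation $\Z[S]\to\Z$. We abbreviate
\[
U:=U_{S,T}^-,\qquad X:=X_S^-=\Z[S]^- .
\]
Archimedean places are fixed by $j$ and contribute nothing to $X$. Let $cl_{S,T}$ be the ray class group of $K$ modulo $T$, divided by the classes of the primes in $S$. One calls $S$ \emph{large} if $cl_{S,T}=0$, and \emph{$\ell$--large} if $cl_{S,T}^-=0$. \emph{We assume that $S$ is $\ell$--large.}

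In \cite{GP2} Greither and Popescu attached to these data an abstract $\ell$--adic $1$--motive $\cM$, and showed that its realization $M:=T_\ell(\cM)$ is projective over $\Zl[G]$. The main theorem of their later paper \cite[Theorem 5.9]{GP3} says that the complex
\[
C^\bullet:=[M\xrightarrow{1-\gamma}M],
\]
placed in degrees $0$ and $1$, is canonically isomorphic in the derived category $D(\Zl[G])$ to the minus part of a $T$--modified Tate sequence. Our goal is a direct proof. We will construct an exact sequence
\begin{equation}\label{main-seq}
0\longrightarrow U\longrightarrow M\xrightarrow{1-\gamma}M\xrightarrow{\ \pi\ }X\longrightarrow0
\end{equation}
and show that its class in $\Ext^2_{\Zl[G]}(X,U)$ is the minus part of Tate's class.

\begin{remark}
The proof in \cite{GP3} identifies $M$ with an \'etale cohomology group of the $S$--integers of $\cK$ and descends to $K$ by an argument of Burns \cite{Bu}. It then recognizes Tate's class by means of Artin--Verdier duality and a comparison theorem of Burns and Flach \cite{BF}. The coinvariants $M_\Gamma$ are also computed there by Iwasawa theory, up to the choice of a splitting. In related work, Witte \cite[\S16]{Wi} links abstract $1$--motives to \'etale cohomology, and Nickel \cite{Ni} links them to the main conjecture of Ritter and Weiss. We know of no earlier proof of the theorem that avoids \cite{BF}.
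\end{remark}

Our argument runs as follows. The snake lemma identifies $M_\Gamma$ modulo $\ell^\nu$ with a subgroup of the Brauer group of $K$, and this gives \eqref{main-seq} (Section \ref{inv-coinv}). On minus parts, Tate's class amounts to a list of Brauer classes, each supported at two primes. Such a class can be divided by $\ell^\nu$, and the cochain which records the division computes the class of \eqref{main-seq} (Section \ref{link}, Theorem \ref{main}). Section \ref{technical} removes the condition $K\cap k_\infty=k$, and Section \ref{example} checks the signs in an example.

Lemma \ref{kummer} below comes from \cite[\S3]{GP2}, and the use of Hilbert~90 and approximation to find $M^\Gamma$ follows \cite[\S2]{GP3}; we include proofs of both. The cochain calculation is modelled on the classical description of the local fundamental class by means of Frobenius (\cite[XIII, \S5, Exercise 2]{Se}; see also \cite{El}), with the cyclotomic tower in place of the unramified one. We will not need the projectivity of $M$.

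\medskip

It remains to recall the definition of $M$. Let $\cK_T^\times$ be the group of elements of $\cK^\times$ which are $1$ modulo every prime in $T$, and put $P:=(\cK_T^\times)^-$. Let $D$ be the minus part of the group of divisors of $\cK$ prime to $T$, that is, of the direct limit of these groups over the finite layers. Then
\[
D=V\oplus L\oplus Q,
\]
where $V$ is supported above $\ell$, $L$ on the other finite primes in $S$, and $Q$ outside $S\cup T$. All three summands are torsion-free, and $L$ has finite rank. The summand $V$ is divisible, because the $\ell$--adic primes are infinitely ramified in $\cK$. Let $P_0=P^\Gamma$ and $Q_0=Q^\Gamma$ be the analogues of $P$ and $Q$ for $K$. Since $S$ is $\ell$--large, the divisor map gives an exact sequence
\begin{equation}\label{large}
0\longrightarrow U\longrightarrow P_0\longrightarrow Q_0\longrightarrow0 .
\end{equation}

If $\varepsilon\in\cK_T^\times$ is a unit, then $\varepsilon^{1-j}$ is a root of unity in $\cK_T^\times$, hence equal to $1$. So the divisor map embeds $P$ in $D$. The quotient $\cA:=D/P$ is the minus part of the ray class group of $\cK$. The hypothesis $\mu=0$ gives $\cA\cong(\Ql/\Zl)^r$ for some $r$ \cite[\S2.2]{GP2}, and this is what makes the class map $\lambda\mapsto[\lambda]$ an abstract $\ell$--adic $1$--motive $\cM=[L\to\cA]$.

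From now on $m$ denotes a power of $\ell$, and $A/m$ means $A/mA$. By definition \cite[\S2.1]{GP2},
\[
\cM[m]=\frac{\{(a,\lambda)\in\cA\times L\;:\;ma=[\lambda]\}}{\{([\lambda],m\lambda)\;:\;\lambda\in L\}},
\qquad M=\varprojlim_m\cM[m],
\]
where $\cM[\ell m]\to\cM[m]$ sends $(a,\lambda)$ to $(\ell a,\lambda)$. (The denominator is $m$ times the numerator.) The groups $\cM[m]$ are finite.

\begin{lemma}\label{kummer}
There are exact sequences of $\cG$--modules, compatible as $m$ varies,
\[
0\longrightarrow\cM[m]\longrightarrow P/m\longrightarrow Q/m\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Since $\cA$ is divisible we have $D=P+mD$, so $P/m\to Q/m$ is onto. Since $V$ is divisible, its kernel is $(P\cap(L+mD))/mP$.

Given a pair $(a,\lambda)$, lift $a$ to $\tilde a\in D$ and send the pair to $\lambda-m\tilde a\in P$. This element is well defined modulo $mP$, and the image of the resulting map is exactly the kernel just described. The pair goes to zero if and only if $\lambda=m\tilde a$ for some lift $\tilde a$. Such a lift lies in $L$, because $D/L$ is torsion-free, so this happens precisely for the pairs in the denominator of $\cM[m]$. Finally, the transition maps leave the element $\lambda-m\tilde a$ unchanged.
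\end{proof}

\section{Invariants and coinvariants}\label{inv-coinv}

For a number field $F$, class field theory gives the exact sequence
\[
0\longrightarrow\Br(F)\longrightarrow\bigoplus_v\Br(F_v)\xrightarrow{\sum\inv_v}\Q/\Z\longrightarrow0,
\]
where $\inv_v:\Br(F_v)\cong\Q/\Z$ for finite $v$, and restriction to a finite extension multiplies each invariant by the local degree \cite[VII, \S\S9--11]{CF}. Suppose that $k\subseteq F\subseteq K$. Then $j$ acts on the sequence, trivially on the last term. As $\ell$ is odd, we obtain an isomorphism
\begin{equation}\label{brauer}
\inv:\Br(F)^-\xrightarrow{\ \sim\ }\Bigl(\bigoplus_{v\nmid\infty}(\Q/\Z)\,v\Bigr)^-,
\qquad \xi\mapsto\sum_v\inv_v(\xi)\,v .
\end{equation}
The coefficients on the right lie in $\Ql/\Zl$. Below, all modules over profinite groups are discrete and all cochains are continuous.

\begin{lemma}\label{cohomology}
Let $k\subseteq F\subseteq K$ and $\Delta:=\Gal(\cK/F)$.
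\begin{enumerate}
\item[(i)] $\HH^1(\Delta,P)=\HH^1(\Delta,Q)=0$.
\item[(ii)] The natural map $\HH^2(\Delta,P)\to\Br(F)^-$ is injective. Its image consists of the classes whose invariants vanish at $T$.
\item[(iii)] The kernel of $\HH^2(\Delta,P)\to\HH^2(\Delta,Q)$ corresponds to the classes whose invariants vanish outside $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
No finite prime splits completely in the cyclotomic $\Zl$--extension of $F$. Hence every class of $\ell$--power order in $\Br(F)$ is split by some layer of that extension, and $\HH^2(\Delta,\cK^\times)^-=\Br(F)^-$.

Let $v\notin S$ be a prime of $F$, and let $Z_v$ be the free abelian group on the primes of $\cK$ above $v$. As $v$ is unramified, its decomposition group $\Delta_v$ is topologically generated by Frobenius. Shapiro's lemma and evaluation at Frobenius give
\[
\HH^1(\Delta,Z_v)=0,\qquad \HH^2(\Delta,Z_v)=\Hom(\Delta_v,\Q/\Z)\hookrightarrow\Q/\Z .
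\]
The map $\HH^2(\Delta,\cK^\times)\to\HH^2(\Delta,Z_v)\hookrightarrow\Q/\Z$ induced by the divisor map is, by definition, $\inv_v$. Since $Q=(\bigoplus_{v\notin S\cup T}Z_v)^-$, this proves (i) for $Q$ and reduces (iii) to (ii).

Let $W\subset\cK^\times$ be the group of elements which are units at $T$, and let $\kappa_\cK$ be the product of the multiplicative groups of the residue fields of $\cK$ at $T$. Weak approximation gives exact sequences
\[
1\to\cK_T^\times\to W\to\kappa_\cK\to1,\qquad
1\to W\to\cK^\times\to\bigoplus_{v\in T}Z_v\to0 .
\]
They remain exact on $\Delta$--invariants, where they become the same sequences for $F$. Hence $\HH^1(\Delta,\cK_T^\times)\hookrightarrow\HH^1(\Delta,W)\hookrightarrow\HH^1(\Delta,\cK^\times)=0$. Moreover $\HH^1(\Delta,\kappa_\cK)=\HH^2(\Delta,\kappa_\cK)=0$, by Shapiro's lemma, Hilbert~90 and the triviality of the Brauer group of a finite field. Therefore
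\[
\HH^2(\Delta,\cK_T^\times)=\HH^2(\Delta,W)
=\ker\Bigl(\HH^2(\Delta,\cK^\times)\to\bigoplus_{v\in T}\HH^2(\Delta,Z_v)\Bigr).
\]
Taking minus parts gives (i) and (ii).
\end{proof}

Let $A$ be $P$ or $Q$. As for any discrete $\ell$--primary $\Gamma$--module, evaluating cocycles at $\gamma$ identifies $\HH^1(\Gamma,A/m)$ with the cokernel of $1-\gamma$ on $A/m$. Since $\HH^1(\Gamma,A)=0$, the cohomology sequence of $0\to A\xrightarrow{m}A\to A/m\to0$ yields an exact sequence of $G$--modules
\begin{equation}\label{four-term}
0\longrightarrow A_0/m\longrightarrow A/m\xrightarrow{1-\gamma}A/m\xrightarrow{\ \beta\ }\HH^2(\Gamma,A)[m]\longrightarrow0 .
\end{equation}
Here $\beta$ is the connecting map. Thus, for a $1$--cochain $f$ and a $2$--cocycle $z$ on $\Gamma$ with values in $A$,
\begin{equation}\label{beta}
df=mz\quad\Longrightarrow\quad\beta(f(\gamma))=[z].
\end{equation}
For $x\in X$, let $\rho(x)\in\HH^2(\Gamma,P)[m]$ be the class with $\inv\rho(x)=x/m$. It exists and is unique by \eqref{brauer} and Lemma \ref{cohomology}(ii), and $\rho$ is $G$--equivariant.

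\begin{proposition}\label{sequence}
There is an exact sequence \eqref{main-seq} of $\Zl[G]$--modules such that the following diagram commutes for every $m$.
\[
\xymatrix{
0\ar[r]&U\ar[r]\ar[d]&M\ar[r]^{1-\gamma}\ar[d]&M\ar[r]^{\pi}\ar[d]&X\ar[r]\ar[d]^{\rho}&0\\
0\ar[r]&P_0/m\ar[r]&P/m\ar[r]^{1-\gamma}&P/m\ar[r]^-{\beta}&\HH^2(\Gamma,P)[m]\ar[r]&0
}
\]
The unnamed vertical arrows come from \eqref{large} and Lemma \ref{kummer}.
\end{proposition}

\begin{proof}
Let $1-\gamma$ act on the sequence of Lemma \ref{kummer}. By \eqref{four-term}, the snake lemma gives an exact sequence
\[
0\to\cM[m]^\Gamma\to P_0/m\to Q_0/m\to\cM[m]_\Gamma\xrightarrow{\beta}\HH^2(\Gamma,P)[m]\to\HH^2(\Gamma,Q)[m].
\]
The sequence \eqref{large} stays exact modulo $m$, since $Q_0$ is torsion-free. Hence $\cM[m]^\Gamma=U/m$, and $\beta$ identifies $\cM[m]_\Gamma$ with the kernel of the last arrow. By \eqref{brauer} and Lemma \ref{cohomology}(iii), $\rho$ identifies $X/m$ with the same kernel. We obtain exact sequences of finite modules
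\[
0\longrightarrow U/m\longrightarrow\cM[m]\xrightarrow{1-\gamma}\cM[m]\longrightarrow X/m\longrightarrow0 .
\]
They form an inverse system, because passing from $\ell m$ to $m$ multiplies both $\beta$ and $\rho$ by $\ell$. Their limit is the required sequence.
\end{proof}

\begin{remark}\label{formula}
The map $\pi$ has a closed formula (compare \cite[Remark 3.9]{GP3}). Let $K_n$ be the $n$th layer of $\cK/K$, and suppose that the image of $y\in M$ in $P/\ell^\nu$ is represented by an element $a$ coming from $K_n$. In \eqref{beta} take the cochain on $\Gal(K_{n+\nu}/K)$ given by $f(\gamma^i)=(1+\gamma+\dots+\gamma^{i-1})a$ for $0\le i<\ell^{n+\nu}$. Then $z$ is the standard cocycle of the cyclic algebra $(K_{n+\nu}/K,\gamma,N_{K_n/K}a)$. Hence
\[
\pi(y)\equiv\sum_{w\in S}\ell^{-n}\log_\gamma\bigl(\rec_w(N_{K_n/K}a)\bigr)\,w\pmod{\ell^\nu},
\]
where $\rec_w:K_w^\times\to\Gamma$ is the local reciprocity map and $\log_\gamma(\gamma^t)=t$.
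\end{remark}

\section{The link with Tate's canonical class}\label{link}

For a $G$--lattice $Y$ we identify $\Ext^i(Y,B)$ with $\HH^i(G,\Hom(Y,B))$. The class of a $2$--extension is then $\partial\partial(\mathrm{id}_Y)$, where $\partial\partial$ is the composite of the two connecting maps. (With the opposite sign convention, replace $\pi$ by $-\pi$.)

For $w\in S$, let $G_w$ be the decomposition group and put $x_w:=w-jw\in X^{G_w}$. Let $B$ be a $\Zl[G]$--module on which $j$ acts as $-1$. Given $e\in\Ext^i_{\Zl[G]}(X,B)$, let $e_w\in\HH^i(G_w,B)$ be obtained by restricting to $G_w$ and evaluating at $x_w$. If $e$ is the class of a $2$--extension, then $e_w=\partial\partial(x_w)$. The map $w\mapsto x_w$ is twice the projection of $\Zl[S]$ onto $X$, and $j$ acts trivially on the complementary summand. So Shapiro's lemma gives an isomorphism
\begin{equation}\label{shapiro}
\Ext^i_{\Zl[G]}(X,B)\xrightarrow{\ \sim\ }\prod_{w}\HH^i(G_w,B),\qquad e\mapsto(e_w)_w,
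\end{equation}
where $w$ runs over representatives of the $G$--orbits in $S$.

We now recall Tate's definition \cite{Ta1} (see also \cite[II, \S5]{Ta2}). Let $J_S$ be the group of id\`eles of $K$ which are units outside $S$. There is a unique class
\[
\alpha\in\Ext^2_{\Z[G]}(\Z[S],J_S)
\]
whose restriction to $G_w$, evaluated at $w$, is the image of the local fundamental class, for every $w\in S$. The latter is the element of $\HH^2(G_w,K_w^\times)$ with invariant $1/|G_w|$. For large $S$, Tate's canonical class $\tau\in\Ext^2_{\Z[G]}(X_S,U_S)$ is constructed so that
\begin{equation}\label{tate}
\tau\text{ and }\alpha\text{ have the same image in }\Ext^2_{\Z[G]}(X_S,J_S).
\end{equation}
We need no other property of $\tau$.

Let $\kappa_K$ be the product of the multiplicative groups of the residue fields of $K$ at $T$. It is cohomologically trivial over $G$, because $T$ is unramified. For large $S$ we have $U_S/U_{S,T}=\kappa_K$, so $\tau$ comes from a unique class $\tau'\in\Ext^2_{\Z[G]}(X_S,U_{S,T})$. This is the \emph{$T$--modified Tate class}. The next lemma, a standard consequence of class field theory, shows that \eqref{tate} determines its minus part.

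\begin{lemma}\label{ideles}
The map $\Ext^2_{\Zl[G]}(X,U)\to\Ext^2_{\Zl[G]}(X,J_S^-)$ is bijective, and $\Ext^1_{\Zl[G]}(X,U)=0$.
\end{lemma}

\begin{proof}
Let $\cC_K$ be the id\`ele class group and let $H$ be a subgroup of $G$. Cup product with the global fundamental class gives isomorphisms $\widehat\HH^{i-2}(H,\Z)\cong\widehat\HH^i(H,\cC_K)$ \cite[VII, \S11]{CF}. That class is fixed by $j$, and $\Z^-=0$, so $\cC_K^-$ is cohomologically trivial. Since $S$ is $\ell$--large, we have $U_S^-/U=\kappa_K^-$ and $J_S^-/U_S^-=\cC_K^-$. It follows that $\HH^i(H,U)\cong\HH^i(H,J_S^-)$ for $i\ge1$. Finally $\HH^1(H,J_S)=0$, by Hilbert~90 and because $K/k$ is unramified outside $S$. Now apply \eqref{shapiro}.
\end{proof}

Let $\tau_T^-\in\Ext^2_{\Zl[G]}(X,U)$ be the preimage of the minus part of $\alpha$. If $S$ is large, then $\tau_T^-$ is the minus part of $\tau'$, by \eqref{tate}; it is the class written $(\Zl\otimes\tau')^-$ in \cite{GP3}. If $S$ is only $\ell$--large, it is the result of carrying out Tate's construction on minus parts.

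\begin{theorem}\label{main}
The sequence \eqref{main-seq} represents $\tau_T^-$. If $0\to U\to E^0\to E^1\to X\to0$ is any other representative, such as the minus part of a $T$--modified Tate sequence, then there is a unique isomorphism
\[
[E^0\to E^1]\xrightarrow{\ \sim\ }C^\bullet
\]
in $D(\Zl[G])$ which induces the identity on $U$ and on $X$.
\end{theorem}

\begin{proof}
Let $c$ be the class of \eqref{main-seq}. By \eqref{shapiro} we must show that $c_w=(\tau_T^-)_w$ for each $w\in S$. Both sides vanish if $jw=w$, so suppose that $jw\ne w$. Put $H:=G_w=G_{jw}$ and $F:=K^H$, and let $v$ be the prime of $F$ below $w$. The only primes of $K$ above $v$ and $jv$ are $w$ and $jw$, each with local degree $|H|$. Let $u:H\times H\to U$ be a normalized cocycle representing $(\tau_T^-)_w$, and let $m$ be the largest power of $\ell$ dividing $|H|$.

\smallskip
(1) \emph{Reduction modulo $m$.} The two maps
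\[
\HH^2(H,U)\longrightarrow\HH^2(H,P_0)\longrightarrow\HH^2(H,P_0/m)
\]
are injective. For the first, use \eqref{large} and note that $\HH^1(H,Q_0)=0$, since $Q_0$ is a direct summand of a permutation module. For the second, note that $m$ kills $\HH^2(H,P_0)$. By Proposition \ref{sequence} it is therefore enough to prove that
\begin{equation}\label{goal}
\partial\partial(\rho(x_w))=[u]\quad\text{in }\HH^2(H,P_0/m),
\end{equation}
where $\partial\partial$ belongs to the lower row of the diagram in that proposition.

\smallskip
(2) \emph{Division by $m$ in the Brauer group.} By the definition of $\alpha$, the image of $[u]$ in $\HH^2(H,J_S^-)$ is the difference of the local fundamental classes at $w$ and $jw$. Inflate $u$ to a cocycle on $H\times\Gamma=\Gal(\cK/F)$ with values in $P$. Its class in $\Br(F)^-$ then satisfies $\inv[u]=(v-jv)/|H|$. By \eqref{brauer} and Lemma \ref{cohomology}(ii), there is a $2$--cocycle $z$ on $H\times\Gamma$ with values in $P$ such that
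\[
\inv[z]=\frac{v-jv}{m\,|H|}.
\]
Comparing invariants, we see that $[z]$ restricts to $\rho(x_w)$ on $\Gamma$, and that $m[z]=[u]$ in $\HH^2(H\times\Gamma,P)$. Choose a $1$--cochain $f:H\times\Gamma\to P$ with
\begin{equation}\label{key}
df=mz-u,\qquad\text{where }\ df(g,g')=gf(g')-f(gg')+f(g).
\end{equation}

\smallskip
(3) \emph{The connecting maps.} The cocycle $u$ vanishes as soon as one of its arguments lies in $\Gamma$. On $\Gamma$, therefore, \eqref{key} reads $df=mz$, and \eqref{beta} gives
\[
\beta(f(\gamma))=\rho(x_w).
\]
So $\partial(\rho(x_w))$ is the class of the cocycle $h\mapsto(h-1)f(\gamma)$ on $H$. Next, evaluate \eqref{key} at $(h,\gamma)$ and at $(\gamma,h)$, and subtract. Since $h\gamma=\gamma h$, the result is
\[
(h-1)f(\gamma)\equiv(1-\gamma)(-f(h))\pmod{mP}.
\]
Thus $-f|_H$ lifts that cocycle through $1-\gamma$, and $\partial\partial(\rho(x_w))$ is the class of $d(-f|_H)$. By \eqref{key} once more, $d(-f|_H)\equiv u\pmod{mP}$. This proves \eqref{goal}, and so $c=\tau_T^-$.

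\smallskip
(4) \emph{The derived category.} Each of the complexes $E^\bullet=[E^0\to E^1]$ and $C^\bullet$ is the second term of a truncation triangle $U\to{\ast}\to X[-1]\to U[1]$, whose last arrow is given by its extension class. The two classes agree, so the identity maps of $U$ and $X[-1]$ extend to an isomorphism of triangles. The difference of two isomorphisms as in the statement is zero on cohomology, and so factors as $E^\bullet\to X[-1]\to U\to C^\bullet$. The middle arrow lies in $\Ext^1_{\Zl[G]}(X,U)$, which vanishes by Lemma \ref{ideles}.
\end{proof}

\section{Removing the disjointness assumption}\label{technical}

In general, $\cG$ is an open subgroup of $G\times\Gamma$ which maps onto both factors. As in \cite[Remark 5.11]{GP3}, the theorem then concerns the $1$--motive of the algebra $K\otimes_kk_\infty$. In other words, $P$, $Q$, $\cM[m]$ and $M$ are replaced by the modules induced from $\cG$ to $G\times\Gamma$, while $P_0$, $Q_0$, $U$, $X$ and $\tau_T^-$ are unchanged.

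The proofs of Lemmas \ref{kummer}, \ref{cohomology} and \ref{ideles} did not use disjointness, and the sequence of Lemma \ref{kummer} stays exact after induction. For a subgroup $H$ of $G$ we have
\[
(H\times\Gamma)\,\cG=G\times\Gamma,\qquad(H\times\Gamma)\cap\cG=\Gal(\cK/K^H).
\]
For $A=P$ or $Q$, Shapiro's lemma therefore gives isomorphisms
\[
\HH^i(H\times\Gamma,\Ind A)\cong\HH^i(\Gal(\cK/K^H),A).
\]
They are obtained by restricting cochains and projecting $\Ind A$ onto $A$. Hence they commute with restriction to $\Gamma$, with inflation from $H$ and, for $H=1$, with the action of $G$. So $(\Ind A)^\Gamma=A_0$, and Lemma \ref{cohomology} describes the cohomology of $H\times\Gamma$ exactly as before. The proofs of Proposition \ref{sequence} and Theorem \ref{main} now apply word for word.

\section{An example}\label{example}

We sketch a numerical check on the signs; nothing above depends on it. It is a variant of the examples in \cite[\S6]{GP3}. Take $k=\Q$ and $\ell=3$, and let $K$ be the compositum of $F=\Q(\sqrt{-19})$ with the cubic field of conductor $7$. Let $\sigma_a\in H=\Gal(K/F)$ be induced by $\zeta_7\mapsto\zeta_7^a$. Let $S$ lie above $\{3,7,19,\infty\}$, let $T$ lie above $\{5,11\}$, and let $\gamma$ be the Frobenius at $7$. Put $\varpi=(3+\sqrt{-19})/2$ and $\varepsilon=\varpi/\bar\varpi$, and let $w$ lie above $v=(\varpi)$.

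Since $\varepsilon^{-1}=\bar\varpi^2/7$ and $\bar\varpi\equiv3\pmod v$, we have $\rec_v(\varepsilon^{-1})=\sigma_4\ne1$. Genus theory then shows that $S$ is $3$--large, with $U=\Z_3\varepsilon$ and $X=\Z_3x_w$. By Kida's formula $M$ has rank $3$, so it is free of rank one over $\Z_3[H]$. Choose a generator $e$ with $\pi(e)=x_w$. Remark \ref{formula} gives $\pi(\varepsilon)=3x_w$, so $\varepsilon=N_He$.

Modulo the square of the augmentation ideal, $\gamma$ acts on $M$ as some generator $\sigma$ of $H$, and $\partial\partial(x_w)$ is then the class of the cyclic algebra $(K/F,\sigma,\varepsilon^{-1})$. By Theorem \ref{main} its invariant at $v$ is $1/3$, which means that $\sigma=\sigma_4$.

The equivariant main conjecture proved in \cite{GP2} determines $\sigma$ independently. The minus part of the Stickelberger element of conductor $133$ is $2(\sigma_2^{-1}-1)$. In the direction of $\Gamma$, the Euler factor at $7$ is $1-\gamma^{-1}$, and $L(0,\chi_F)=1$. Modulo the square of the augmentation ideal, the $3$--adic $L$--function which annihilates $M$ is therefore a unit multiple of $(\gamma-1)-2(\sigma_2-1)$. This again gives $\sigma=\sigma_2^2=\sigma_4$.

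\end{document}
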